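\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\rmi}{{\rm i}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\sinc}{\mathop{\rm sinc}}
\begin{document}
\title{A sum rule for intermediate wave-function statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive an exact sum rule for consecutive eigenfunctions of star graphs
and \v{S}eba billiards. First, we show that on any star graph with simple
spectrum the inverse participation ratio, averaged over any $N$ consecutive
states, is at least $L_{\min}/(3L_{\max})-4/N$, where $L_{\min}$ and
$L_{\max}$ are the extreme bond lengths. The constant $1/3$ is optimal. The
failure of quantum ergodicity, known for rationally independent and almost
equal lengths after averaging over the whole spectrum, follows for
arbitrary comparable lengths and in every window containing many states.
Second, we determine exactly when degeneracies can restore quantum
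ergodicity, and give a condition under which it fails for every macroscopic
set of bonds. The bound $1/3$ also holds for irrational \v{S}eba billiards
at any coupling.
\end{abstract}
\maketitle

The semi-classical statistics of a quantum system are expected to reflect
its classical dynamics. Chaotic motion is associated with Random Matrix
level statistics \cite{BGS} and with the equidistribution of almost all
eigenfunctions \cite{Sch}, known as {\em quantum ergodicity}. Integrable
motion is associated with Poissonian levels \cite{BT}. \v{S}eba billiards
\cite{Seba} and star graphs \cite{KS,BK} belong to neither class: they
share a form of intermediate statistics \cite{BBK}.

Berkolaiko, Keating and Winn \cite{BKW1,BKW2} proved that large star graphs
are not quantum ergodic, by computing the limit distribution of the
probability carried by a fixed fraction of the $b$ bonds. Their theorem has
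three hypotheses. The bond lengths are linearly independent over
${\mathbb Q}$, their spread is $o(1/b)$, and the average over the whole
spectrum is taken before $b\to\infty$. The phases on different bonds are
then independent random variables. The calculations of the value
distribution \cite{KMW1} and of the mean entropy \cite{KaS} rest on the
same independence.

Individual states can be very different from this average picture. Keating
and Uebersch\"ar \cite{KU} constructed multifractal eigenfunctions on star
graphs, and Nietschmann \cite{Nie} has shown that every admissible scaling
law occurs, including that of equidistribution. For \v{S}eba billiards,
localised states were obtained in \cite{KMW2} under a hypothesis on the
unperturbed spectrum, and by Kurlberg and Uebersch\"ar \cite{KuU} for
Diophantine aspect ratios. At strong coupling the latter authors show that
most states keep a positive, unspecified, part of their mass on boundedly
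many modes.

We ask whether some choice of lengths or of energy range can make
{\em typical} states extended. No single limit distribution exists in this
generality. We show that there is instead a sharp universal inequality.

Consider a star graph with Neumann conditions at all vertices and arbitrary
bond lengths $L_1,\ldots,L_b$. Put ${\cal L}=\sum_jL_j$ and
$\Lambda=L_{\max}/L_{\min}$. Fix any orthonormal basis of eigenfunctions
$\psi_n$, with energies $k_n^2$. On bond $j$, with the centre at $x=0$, we
have $\psi_n=A_{nj}\cos k_n(x-L_j)$. For $k_n>0$ the weights
$p_{nj}=L_j|A_{nj}|^2/2$ sum to one, and the inverse participation ratio is
\begin{equation*}
 I_n=\sum_{j=1}^b p_{nj}^2 .
\end{equation*}
It is of order $1/b$ for an extended state. A {\em window} $W$ is a bounded
interval in $(0,\infty)$. We write $N$ for the number of $k_n$ in $W$,
counted with multiplicity, and $D$ for the number of distinct ones. Our
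main result is the following.

(A) {\em For every star graph, eigenbasis and window,}
\begin{equation}
 \sum_{k_n\in W}I_n\ \ge\ \frac{D}{3\Lambda}-4 .
 \label{eq:main}
\end{equation}
{\em The constant $1/3$ cannot be increased, whatever number replaces $4$.
Conversely, there is an eigenbasis for which the sum is at most $3D$.}

As in \cite{BKW1}, let the observable $B$ be the indicator function of a
set of bonds. Its classical average is $\mu(B)=\sum_{j\in B}L_j/{\cal L}$,
and its quantum variance is
\begin{equation*}
 V_W(B)=\frac1N\sum_{k_n\in W}
 \big(\langle\psi_n|B|\psi_n\rangle-\mu(B)\big)^2 .
\end{equation*}
Quantum ergodicity for $B$ means that $V_W(B)\to0$. To describe a typical
observable, include each bond in $B$ independently with probability
$\theta\in(0,1)$.

(B) {\em Let $b,N\to\infty$ in any manner, with $\Lambda$ bounded. If the
spectrum is simple then, with probability tending to one,}
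\begin{equation}
 V_W(B)\ge\frac{\theta(1-\theta)}{3\Lambda}-o(1).
 \label{eq:var}
\end{equation}
{\em In general, eigenbases for which $V_W(B)\to0$ in probability exist if
and only if $D/N\to0$.}

None of the three hypotheses of \cite{BKW1,BKW2} is needed here. In a
finite window there can be exceptional observables, as we shall see. In the
order of limits used in \cite{BKW1} we can exclude them. Let
$\gcd(L_i,L_j)$ be the largest length of which $L_i$ and $L_j$ are both
integer multiples, and zero if their ratio is irrational.

(C) {\em Let $b\to\infty$ with $\Lambda\to1$ and}
\begin{equation}
 \sum_{i\ne j}\gcd(L_i,L_j)=o({\cal L}).
 \label{eq:gcd}
\end{equation}
{\em Let $B$ consist of any $v$ bonds, with $v/b\to\theta\in(0,1)$. Then}
\begin{equation*}
 \liminf_{b\to\infty}\ \liminf_{K\to\infty}\ V_{(0,K]}(B)>0 .
\end{equation*}

Condition (\ref{eq:gcd}) holds whenever the ratios $L_i/L_j$, $i\ne j$, are
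irrational. Since $\gcd(L_i,L_j)\le|L_i-L_j|$ for unequal lengths, it also
holds when the lengths are merely distinct and $b(\Lambda-1)\to0$. Our
proof of (C) gives no explicit constant. The analogue of (A) for \v{S}eba
billiards is (\ref{eq:seba}) below.

We start with the sum rule. Let
\begin{equation}
 F(z)=\kappa+\sum_i\ell_i\left(\frac1{x_i-z}-\frac{x_i}{1+x_i^2}\right),
 \label{eq:F}
\end{equation}
where $\kappa$ is real and the $x_i$ are distinct real numbers with no
finite accumulation point. The weights satisfy $\ell_i>0$,
$\sum_i\ell_i=\infty$ and $\sum_i\ell_i/(1+x_i^2)<\infty$. The zeros of $F$
are real and simple, and one lies between each two neighbouring poles. Take
consecutive poles $x_0<\dots<x_M$, let $\lambda_n$ be the zero in
$(x_{n-1},x_n)$, and define the unit vectors
\begin{equation*}
 w_{ni}=\frac{1}{x_i-\lambda_n}\sqrt{\frac{\ell_i}{F'(\lambda_n)}},
\end{equation*}
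with $i$ running over all the poles. We claim that
\begin{multline}
 \sum_{n=1}^M\bigg[3\sum_i\frac{w_{ni}^4}{\ell_i}
 -2\Big(\sum_i\frac{w_{ni}^3}{\sqrt{\ell_i}}\Big)^2\bigg]\\
 =\frac12\sum_{n=1}^M\Big(\frac1{\ell_{n-1}}+\frac1{\ell_n}\Big)
 +\beta_M-\beta_0,
 \label{eq:rule}
\end{multline}
where $\beta_i$ depends only on $F$ and $x_i$, and
\begin{equation}
 |\beta_i|\le5/\ell_i .
 \label{eq:beta}
\end{equation}
The point of (\ref{eq:beta}) is that it holds however the poles cluster.

Consider $\Phi=F'^2/F^3$. At $x_i$ it has a simple pole with residue
$-1/\ell_i$. Near $\lambda_n$ we have
$F(\lambda_n+z)=s_2z+s_3z^2+s_4z^3+\cdots$, where
$s_m=\sum_i\ell_i(x_i-\lambda_n)^{-m}$. The residue of $\Phi$ there is
\begin{equation*}
 3s_4/s_2^2-2s_3^2/s_2^3,
\end{equation*}
which is the square bracket in (\ref{eq:rule}). Integrate $\Phi$ around the
rectangle with corners $x_0\pm\rmi Y$ and $x_M\pm\rmi Y$, taking principal
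values at $x_0$ and $x_M$, which contribute half their residues. Since
$|F'(z)|\le\Im F(z)/\Im z$, we have $|\Phi|\le1/(Y^2\,\Im F)=O(1/Y)$ on the
upper side, and likewise on the lower. Letting $Y\to\infty$ gives
(\ref{eq:rule}), with
\begin{equation*}
 \beta_i=\frac1\pi\int_0^\infty\Re\,\Phi(x_i+\rmi y)\,dy .
\end{equation*}

It remains to show that this integral converges and obeys (\ref{eq:beta}).
Fix a pole $x$ of weight $\ell$, put $d_i=x_i-x$, and write
\begin{equation*}
 yF(x+\rmi y)=u+\rmi h,\qquad y^2F'(x+\rmi y)=Q .
\end{equation*}
Then $\Phi\,dy=Q^2(u+\rmi h)^{-3}dt$, where $t=\log y$. From (\ref{eq:F}),
\begin{equation*}
 h=\sum_i\frac{\ell_iy^2}{d_i^2+y^2},\qquad
 r:=\Im Q=\sum_i\frac{2\ell_id_iy^3}{(d_i^2+y^2)^2},
\end{equation*}
and $|Q|\le h$. With a dot denoting $d/dt$, we have
$\dot u+\rmi\dot h=u+\rmi h+\rmi Q$, that is,
\begin{equation*}
 \dot u=u-r,\qquad Q+h=\dot h+\rmi r .
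\end{equation*}
In particular $|Q^2-h^2|\le2h(\dot h+|r|)$.

Replacing $Q^2$ by $h^2$ leaves an integrand that is nearly a total
derivative. To see this, put $s=u/h$ and
\begin{equation*}
 \Xi=\frac{\Psi(s)}{h},\qquad
 \Psi(s)=\int_0^s\frac{\sigma^2-3}{(1+\sigma^2)^3}\,d\sigma .
\end{equation*}
We have $s\Psi'(s)=\Re(s+\rmi)^{-3}$, so $|s\Psi'|\le1$. Also
$|\Psi'|\le3$ and $|\Psi|\le5\pi/8<2$. Differentiating,
\begin{equation*}
 \dot\Xi=\Re\frac{h^2}{(u+\rmi h)^3}
 -\frac{\Psi'r+(\Psi+s\Psi')\dot h}{h^2},
\end{equation*}
and therefore
\begin{equation}
 \left|\Re\frac{Q^2}{(u+\rmi h)^3}-\dot\Xi\right|
 \le\frac{5(\dot h+|r|)}{h^2}.
 \label{eq:err}
\end{equation}
As $y$ goes from $0$ to $\infty$, $h$ increases from $\ell$ to $\infty$.
Moreover $u\to0$ as $y\to0$. Hence $\Xi$ vanishes at both ends, and
$\int\dot h\,h^{-2}dt=1/\ell$.

For the term containing $r$, define $\phi_i\in(0,\pi/2]$ by
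$\cot\phi_i=|d_i|/y$, so that $h=\sum_i\ell_i\sin^2\phi_i$, and set
\begin{equation*}
 S=\frac2\pi\sum_i\ell_i(\phi_i-\sin\phi_i\cos\phi_i).
\end{equation*}
The function $\frac\pi2\sin^2\phi-\phi+\sin\phi\cos\phi$ vanishes at $0$
and $\pi/2$, and its derivative changes sign once, from positive to
negative. It is thus non-negative, and $\ell\le S\le h$. Since
$\dot\phi_i=\sin\phi_i\cos\phi_i$,
\begin{equation*}
 |r|\le\sum_i2\ell_i\sin^3\phi_i\cos\phi_i=\frac\pi2\dot S .
\end{equation*}
It follows that
$\int|r|h^{-2}dt\le\frac\pi2\int\dot SS^{-2}dt\le\pi/(2\ell)$. Integrating
(\ref{eq:err}) gives $|\beta|\le5(1+\pi/2)/(\pi\ell)<5/\ell$, as claimed.

Dropping the square in (\ref{eq:rule}), we obtain
\begin{equation}
 3\sum_{n=1}^M\sum_i\frac{w_{ni}^4}{\ell_i}\ \ge\
 \sum_{n=0}^M\frac1{\ell_n}
 -\frac{11}2\Big(\frac1{\ell_0}+\frac1{\ell_M}\Big).
 \label{eq:ineq}
\end{equation}

We apply this to star graphs. The function
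\begin{equation*}
 Z(k)=\sum_{j=1}^b\tan kL_j
\end{equation*}
has the form (\ref{eq:F}). If a pole is shared by exactly $\nu$ bonds, its
weight $\ell$ is the sum of their $1/L_j$, so
$L_{\min}/\nu\le1/\ell\le L_{\max}$.

The vertex conditions state that $A_{nj}\cos k_nL_j$ is independent of $j$
and that $\sum_jA_{nj}\sin k_nL_j=0$. They have two kinds of solution. Each
positive zero of $Z$ gives a simple level, with
$p_{nj}=L_j\sec^2(k_nL_j)/Z'(k_n)$. Each pole shared by $\nu\ge2$ bonds
gives a level of multiplicity $\nu-1$, whose eigenfunctions are supported
on those bonds and so have $I_n\ge1/\nu$. At a zero, the inequality
$\tan'''\le6\sec^4$ gives
\begin{equation*}
 \sum_i\frac{w_{ni}^4}{\ell_i}=\frac{Z'''}{6Z'^2}
 \le\sum_jL_jp_{nj}^2\le L_{\max}I_n .
\end{equation*}

If $W$ contains no pole then $D\le1$ and (\ref{eq:main}) is trivial.
Otherwise let $x_0<\dots<x_M$ be the poles in $W$, shared by
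$\nu_0,\ldots,\nu_M$ bonds, and let $c$ be the number of them with
$\nu_i\ge2$. Then $D\le M+2+c$. Adding the states at the poles to
(\ref{eq:ineq}),
\begin{equation*}
 \sum_{k_n\in W}I_n\ge\sum_{i=0}^M
 \Big(\frac1{3\Lambda\nu_i}+\frac{\nu_i-1}{\nu_i}\Big)-\frac{11}3 .
\end{equation*}
The bracket equals $1/(3\Lambda)$ if $\nu_i=1$, and is at least
$2/(3\Lambda)$ if $\nu_i\ge2$. The right side is thus at least
$(D-1)/(3\Lambda)-11/3$, which proves (\ref{eq:main}).

For the converse we use random bases, as Zelditch did on the sphere
\cite{Zel}. The coordinates $A_{nj}\sqrt{L_j/2}$ identify the real
eigenspace at a pole isometrically with a hyperplane in ${\mathbb R}^\nu$.
Each coordinate of a uniformly random unit vector in this hyperplane has
fourth moment at most $3/(\nu^2-1)$. A random orthonormal basis therefore
has expected total $\sum I_n\le3\nu/(\nu+1)<3$, so some basis has total
less than $3$. Each zero of $Z$ contributes at most $1$.

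The extremal example is an equally spaced set of poles, as in the model of
Bixon and Jortner \cite{BJ}. Label the bonds by $|j|\le q$ and let
$\pi/(2L_j)=\pi/2+\epsilon j$. As $\epsilon\to0$,
\begin{equation*}
 \epsilon Z(\pi/2+\epsilon\tau)\to\sum_{|j|\le q}\frac1{j-\tau},
\end{equation*}
and this tends to $-\pi\cot\pi\tau$ as $q\to\infty$. In the limit the zeros
lie at half-integer $\tau$, the weights are $p_j=\pi^{-2}(j-\tau)^{-2}$,
and $\sum_jp_j^2=1/3$. So any prescribed number of consecutive simple
levels can have $I_n$ arbitrarily close to $1/3$, with $\Lambda$
arbitrarily close to $1$. This completes the proof of (A). The
even-numbered bonds carry limiting weight $1/2$ in each of these states,
and so form an exceptional observable.

We next deduce (B), allowing implied constants to depend on $\Lambda$. The
probability on bond $j$ is
\begin{equation}
 m_{nj}=p_{nj}\,(1+\sinc 2k_nL_j)\le2p_{nj},
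 \label{eq:mass}
\end{equation}
where $\sinc x=x^{-1}\sin x$. At a pole $m_{nj}=p_{nj}$. At a zero
$m_{nj}-p_{nj}=\tan(k_nL_j)/(k_nZ')$, whence
\begin{equation*}
 \sum_j(m_{nj}-p_{nj})^2\le\frac1{k_n^2L_{\min}Z'}\le\frac{\Lambda^2}b,
\end{equation*}
because $Z'\ge bL_{\min}$ and $k_n\ge\pi/(2L_{\max})$. The vector $e_n$
with components $m_{nj}-L_j/{\cal L}$ therefore satisfies
$|e_n|^2=I_n+O(b^{-1/2})$. Its components sum to zero, so
\begin{equation*}
 V_W(B)=\xi^T\Gamma\xi,\qquad \Gamma=\frac1N\sum_{k_n\in W}e_ne_n^T,
\end{equation*}
where $\xi_j=1-\theta$ for $j\in B$ and $\xi_j=-\theta$ otherwise. The
$\xi_j$ are independent with mean zero. Hence $V_W(B)$ has mean
$\theta(1-\theta)\Tr\Gamma$ and variance at most
$\Tr\Gamma^2\le2\|\Gamma\|$.

To bound $\|\Gamma\|$, take the function equal to $\cos K(x-L_j)$ on bond
$j$ and to zero elsewhere. Its squared norm is at most $L_j$, and its
overlap with $\psi_n$ has modulus
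\begin{equation*}
 \tfrac12L_j|A_{nj}|\,\big|\sinc(K-k_n)L_j+\sinc(K+k_n)L_j\big| .
\end{equation*}
This is at least $L_j|A_{nj}|/4$ when $|K-k_n|\le1/L_j$. By Bessel's
inequality, these states have $\sum_np_{nj}\le8$. If the $k_n$ in $W$ span
a length $\Delta$, then $\sum_{k_n\in W}p_{nj}\le8+4L_j\Delta$. Counting
poles gives $N\ge{\cal L}\Delta/\pi-b-1$. Together with (\ref{eq:mass}),
this shows that $N^{-1}\sum_nm_{nj}=O(1/b+1/N)$ for every $j$.

For a unit vector $f$, Cauchy--Schwarz gives
\begin{equation*}
 (f\cdot e_n)^2\le2\sum_jf_j^2\,(m_{nj}+L_j/{\cal L}).
\end{equation*}
Averaging over $n$, we get $\|\Gamma\|=O(1/b+1/N)$. Thus, in mean square
over $B$,
\begin{equation*}
 V_W(B)=\frac{\theta(1-\theta)}N\sum_{k_n\in W}I_n
 +O\big(b^{-1/2}+N^{-1/2}\big).
\end{equation*}
Both assertions of (B) now follow from (A).

The case $D/N\to0$ occurs for equal lengths but also, less obviously, for
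distinct ones. Fix $0<\eta\le1$ and take the lengths $1/d$, with $d$ odd
and $y<d\le(1+\eta)y$. The poles lie at $\pi m/2$, where $m$ is an odd
multiple of some $d$. For $W=(0,\pi X/2]$ and $X\to\infty$ we have
$N/X\to\sum_d1/(2d)$, which tends to $\frac14\log(1+\eta)$ as
$y\to\infty$. On the other hand, $\limsup D/X$ is at most twice the density
of integers with a divisor in $(y,2y]$. Erd\H{o}s \cite{Erd} proved that
this density tends to zero. These graphs therefore have eigenbases that are
quantum ergodic for typical observables. Letting $\eta\to0$ slowly shows
that (\ref{eq:gcd}) cannot be omitted from (C), even for distinct lengths.

We come to the proof of (C). The idea is that vanishing variance forces the
poles to form a lattice locally, which (\ref{eq:gcd}) forbids. We work with
limits of random Herglotz functions, that is, analytic functions on the
upper half-plane with non-negative imaginary part, as in Aizenman and
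Warzel \cite{AW}.

Scale so that $L_{\min}=1$ and suppose that (C) fails. Along a subsequence
there are then arbitrarily large $K_b$ with $V_{(0,K_b]}(B)\to0$. Choose
$K$ uniformly in $[0,K_b]$ and put
\begin{equation*}
 \zeta_1(z)=\frac1b\sum_{j\in B}\tan\big((K+z/b)L_j\big).
\end{equation*}
Define $\zeta_2$ in the same way from the remaining bonds, and let
$\zeta=\zeta_1+\zeta_2$, $\theta_1=\theta$ and $\theta_2=1-\theta$. We use
two families of averages over $K$. Only countably many averages are needed,
so we may take $K_b$ so large that each differs by $o(1)$ from the average
over the whole half-line.

First, we have
$\tan z=\rmi+2\rmi\sum_{m\ge1}(-1)^me^{2\rmi mz}$ for $\Im z>0$. In the
mean square, only common multiples of two lengths survive. Summing the
resulting geometric series gives, for each integer $y\ge1$,
\begin{align}
 {\mathbb E}|\zeta_a(\rmi y)-\rmi\theta_a|^2
 &\le\frac1{by}\sum_{i,j}\frac{\gcd(L_i,L_j)}{L_iL_j}+o(1)\nonumber\\
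 &\le\frac1y+o(1).
 \label{eq:L2}
\end{align}

Second, consider pairs consisting of a pole of bond $i$ and a pole of bond
$j\ne i$ whose difference lies in an interval $J$. Their mean number per
unit of $k$ is at most
\begin{equation*}
 L_iL_j|J|/\pi^2+\gcd(L_i,L_j)/\pi .
\end{equation*}
For an irrational ratio this is Weyl's equidistribution theorem. If the gcd
is $g>0$, the differences form a progression of step $\pi g/(L_iL_j)$, and
each occurs once in every period $\pi/g$. We now pass to the variable $z$,
in which poles of the same bond are at least $\pi b/\Lambda$ apart. By
(\ref{eq:gcd}), for integer $T$ and $J$ with rational ends, the expected
number of ordered pairs of poles $x,x'$, counted with multiplicity and with
$|x|<T$ and $x'-x\in J$, is at most
\begin{equation}
 2T|J|/\pi^2+o(1).
 \label{eq:pairs}
\end{equation}

Herglotz functions bounded at $z=\rmi$ form a compact family, so by
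(\ref{eq:L2}) the laws of $(\zeta_1,\zeta_2)$ are tight. Passing to a
subsequence and using Skorokhod's representation, we may assume almost sure
convergence. We keep the same names for the limits. The measures
representing these functions converge vaguely, and each bond contributes
atoms of weight $1/L_j\to1$. The limits are therefore meromorphic, real on
the real axis, and have poles of integer weight. Convergence is locally
uniform away from these poles.

The following now hold almost surely.

(i) By (\ref{eq:L2}) and Fatou's lemma,
$\zeta_a(\rmi y)\to\rmi\theta_a$ as $y\to\infty$ through powers of two. In
particular $\zeta_a$ has poles, and has no term linear in $z$ in its
Herglotz representation. Also $\zeta_a'(\rmi y)\to0$ along this sequence,
since $|\zeta_a'|\le\Im\zeta_a/\Im z$.

(ii) All poles have weight one, $\zeta_1$ and $\zeta_2$ have no common
pole, and no two poles are exactly $2\pi$ apart. This follows from
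(\ref{eq:pairs}), with $J$ shrinking to $0$ or to $2\pi$.

(iii) The function $G=\zeta_1-\theta\zeta$ has $G'=0$ at every zero of
$\zeta$. Indeed, such a zero is a limit of rescaled levels $k_n$. At those
levels, by (\ref{eq:mass}),
\begin{equation*}
 \langle\psi_n|B|\psi_n\rangle-\theta=G'/\zeta'+O(1/k_n).
\end{equation*}
Now $\mu(B)\to\theta$, and there are $O(bK_b)$ levels in $(0,K_b]$. The
probability that one of them lies within $T/b$ of $K$ and deviates from
$\mu(B)$ by more than $\epsilon$ is thus
$O(TV_{(0,K_b]}(B)/\epsilon^2)$, which tends to zero.

We also need a growth criterion. Put $\rho=(1+|z|^2)/|\Im z|$. A Herglotz
function, extended to the lower half-plane by reflection, is $O(\rho)$ and
its derivative is $O(\rho^2)$. An entire function $f$ that is $O(\rho^3)$
is a polynomial. To see this, note that $|z^2-R^2|=2R|\Im z|$ on $|z|=R$.
The maximum principle for $(z^2-R^2)^3f(z)$ then gives $f=O(R^3)$ on
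$|z|\le R/2$.

By (ii), $G'/\zeta$ and $G$ have the same principal part at each pole of
$\zeta$. The zeros of $\zeta$ are real and simple, so by (iii) the function
$G'/\zeta-G$ is entire. It is $O(\rho^3)$ because $-1/\zeta$ is Herglotz,
and by (i) it tends to zero along a sequence going to $\rmi\infty$. Hence
it vanishes:
\begin{equation}
 G'=\zeta G .
 \label{eq:ode}
\end{equation}

Suppose that two neighbouring poles of $\zeta$ belong to the same
$\zeta_a$. Then $G$ passes from one infinity to the other between them, and
so has a zero. By (\ref{eq:ode}) it vanishes identically, which is absurd.
The poles of $\zeta_1$ and $\zeta_2$ therefore alternate. This makes
$\Im\zeta_1(\rmi y)-\Im\zeta_2(\rmi y)$ an alternating sum of the terms
$y/(x_i^2+y^2)$, of modulus at most $2/y$. By (i), $\theta=1/2$.

Equation (\ref{eq:ode}) now reads
\begin{equation*}
 \zeta_1'-\zeta_1^2=\zeta_2'-\zeta_2^2 .
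\end{equation*}
The two sides have no common pole, so both are entire. By the growth
criterion and (i), both equal $1/4$. Thus
$\zeta_1=\frac12\tan\frac12(z-z_0)$, whose poles are $2\pi$ apart. This
contradicts (ii) and proves (C).

The bound (\ref{eq:main}) also shows that scarring is common. Each bond
supports a periodic orbit of period two, and $\max_jp_{nj}\ge I_n$. Suppose
that the spectrum is simple. If $\Lambda\le1.05$, then among any $24$
consecutive excited states at least one has more than $15\%$ of its weight
on a single such orbit, however large $b$ is. If $\Lambda\to1$ and
$N\to\infty$, a proportion at least $1/5-o(1)$ of the states in any window
have more than $1/6$ of their weight on one orbit.

Finally we consider the \v{S}eba billiard of \cite{BKW1}, a Neumann
rectangle with a point scatterer at a corner. The unperturbed levels $x_i$
are proportional to $m^2+\gamma m'^2$, with integers $m,m'\ge0$. We assume
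only that $\gamma$ is irrational, so that they are distinct. The perturbed
levels are the zeros of (\ref{eq:F}), where $\kappa$ encodes the coupling
and $\ell_i$ is proportional to the squared value of the $i$th mode at the
scatterer \cite{Seba,KuU}. We may take $\ell_i=4$ when $mm'\ne0$, and
$\ell_i\in\{1,2\}$ for the remaining, axial, modes. The coefficients of the
$n$th eigenfunction in the unperturbed basis are $c_{ni}=w_{ni}$.

Take any $M$ consecutive states, lying between consecutive unperturbed
levels $x_0<\dots<x_M\le X$. We claim that, for every coupling,
\begin{equation}
 \sum_{n=1}^M\sum_ic_{ni}^4\ge
 \max\Big\{\frac M{12}-4,\ \frac M3-O(\sqrt X)\Big\},
 \label{eq:seba}
\end{equation}
where the implied constant depends only on the rectangle.

The first bound is (\ref{eq:ineq}) with $1\le\ell_i\le4$. For the second we
may assume $X$ large, and it suffices to show that the axial modes
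contribute $O(\sqrt X)$ to the left side of (\ref{eq:ineq}). There are
$O(\sqrt X)$ of them with $x_i\le2X$, and each has $\sum_nc_{ni}^2\le1$ by
Bessel's inequality. By Weyl's law, the levels in $(X,2X]$ make
$F'(\lambda_n)$ at least a constant times $1/X$. The axial modes with
$x_i>2X$ thus have $c_{ni}^2=O(X/x_i^2)$, and contribute $O(X^{-1/2})$ to
each of the $M=O(X)$ states. This proves (\ref{eq:seba}).

Since $\kappa$ may be chosen to depend on $X$, the estimate covers both
weak and strong coupling. For every irrational $\gamma$, the mean inverse
participation ratio of the states below $X$ is at least $1/3-O(X^{-1/2})$.
No Diophantine condition or assumption about level statistics is required.

\end{document}
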